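# Ghost signals are sound: a short proof by running the derivation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ghost-signal logics of Reinhard and Jacobs prove termination of busy-waiting programs under fair scheduling. We give one short soundness proof for both the basic and the generalised logic. We run the Hoare derivation as a recursive procedure alongside the execution. Since derivations are well founded, a thread that runs forever must repeat one loop forever. The rule for that loop forces the thread to wait infinitely often for one signal, and levels make this impossible. The proof needs no semantic model of triples and no ranking function on program states.

## 1. The theorem and earlier proofs

The main theorem of Reinhard's thesis [1] comes in two versions, first published in [2] and [3].

**Theorem (Reinhard–Jacobs).** *Suppose that*

- *the basic logic derives* {obs(∅)} c {obs(∅)}, *or*
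- *the generalised logic derives* {phase(τ) ∗ obs(∅) ∗ itperm(τ,δ₁) ∗ … ∗ itperm(τ,δ_N)} c {obs(∅)}.

*Then c has no fair infinite execution.*

**Earlier proofs.** The thesis proves the two versions separately. Each proof has four stages:

1. Extend the command syntax and define annotated reduction relations.
2. Interpret triples by a coinductive safety predicate, and construct a fair annotated execution.
3. Form its program order graph, and prove that a path which waits only finitely often for each signal is finite. This uses a size measure on commands and a multiset-valued rank that counts the path's *future* waits. The two logics need different ranks.
4. Follow the obligation of a signal of minimal level.

The shortest version of stages 3 and 4 that I know is by Fasse and Jacobs [4, Appendix B.1]. It concerns an instrumented language in which each thread has its own permissions, and it also uses paths and a look-ahead multiset ("path fuel"). Lawyer [5] is a mechanised higher-order logic in the same tradition. Both treat richer languages, and I do not reprove their results.

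**What is new.** Stages 1 and 2 are replaced by one recursive procedure with one invariant (§3). Stage 3 is replaced by two direct uses of König's lemma (§4), with no paths, ranks or multiset ordering. The same proof covers both logics, and it uses no lemma of [1–5].

**Borrowed ideas.** Stage 4 is kept from [2], and our invariant corresponds to the consistent configurations of [1]. Melliès and Stefanesco [6] read derivations as strategies along a trace in order to prove safety. The family tree in Lemma 3 is the device by which Dershowitz and Manna [7] prove their ordering well founded. Using it directly removes the need to design a rank.

Section 2 contains only definitions. The appendix explains how they relate to the presentation in [1].

## 2. The logics

### Programs

c ::= e | let x := c in c | if c then c | while c | fork c | cons(e) | [e] | [e] := e | new_mutex | acquire e | release e

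Here `while c` is the thesis's `while c do skip`, and `c; c′` is a `let` with an unused variable. We abbreviate

with ℓ await c := while (acquire ℓ; let r := c in (release ℓ; ¬r)).

Closed expressions are identified with their values. A physical heap h maps finitely many locations to values, *locked* or *unlocked*. Inside any context E ::= □ | let x := E in c | if E then c, a thread may take these steps:

- `let x := v in c` → c[v/x].
- `if True then c` → c, and `if False then c` → tt.
- `while c` → `if c then while c`.
- `fork c` → tt, starting a new thread that runs c.
- The usual allocation, read and write steps. New mutexes are unlocked, `acquire` locks an unlocked mutex, and `release` unlocks a locked one.

A thread whose command is a value takes one last step and *finishes*. An execution starts with one thread and the empty heap. It is *fair* if, at every time, every unfinished thread takes a later step.

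### Assertions

Fix well-founded partial orders of *levels* L and *degrees* δ. A *name* is a physical location ℓ, a ghost location g or a signal identifier i. These come from disjoint infinite sets.

A *signal* is a pair s = (i,L), and a *mutex* is a pair m = (ℓ,L). For a bag O of signals and mutexes, x ≺ O means that x has lower level than every member of O. A *phase* is a binary word, and ⊑ is the prefix order.

There are three kinds of *chunks*:

- *Named chunks:* ℓ↦v, g↦v, uninit(ℓ), mutex(m,P), locked(m,P,f), uninit(i), signal(s,b).
- *Control chunks:* obs(O), phase(τ).
- *Permissions:* itperm(τ,δ), wperm(τ,i,δ).

A *logical heap* H maps chunks to nonnegative rationals. Assertions are built from chunks and fractions [f]r of named chunks (0 < f ≤ 1), using ∗, classical connectives and arbitrary disjunctions. We have H ⊨ [f]r if H(r) ≥ f, and a bare chunk has f = 1. We have H ⊨ A ∗ B if H = H₁ + H₂ with H₁ ⊨ A and H₂ ⊨ B. In particular, [f]r ∗ A remains true when the heap grows.

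The letter P denotes a *lock invariant*, an assertion whose truth does not depend on control chunks. A heap is *consistent* if it contains no two different chunks for the same name, except that locked(m,P,f) may accompany mutex(m,P).

The assertion (b ? X : Y) is X if b = True, Y if b = False, and False otherwise. The postcondition "r. B" binds the result r. For commands that always return tt we leave the conjunct r = tt implicit.

### Rules common to both logics

The basic logic has no phases or permissions. For that logic, ignore every mention of them below.

**View shifts** are closed under composition, framing and disjunction of preconditions. Their axioms are:

- **Entail.** A ⇛ B, if every consistent heap satisfying A satisfies B.
- **NewId.** True ⇛ ∃i. uninit(i).
- **Init.** obs(O) ∗ uninit(i) ⇛ obs(O+s) ∗ signal(s,False), where s = (i,L).
- **Set.** obs(O+s) ∗ signal(s,b) ⇛ obs(O) ∗ signal(s,True).
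- **Cells.** True ⇛ ∃g. g↦v, and g↦v ⇛ g↦v′.
- **MutInit.** uninit(ℓ) ∗ P ⇛ mutex((ℓ,L),P).

**Command axioms**, with m = (ℓ,L) throughout:

- {True} v {r. r = v}
- {True} cons(v) {ℓ. ℓ↦v}
- {[f]ℓ↦v} [ℓ] {r. r = v ∗ [f]ℓ↦v}
- {ℓ↦v} [ℓ] := v′ {ℓ↦v′}
- {True} new_mutex {ℓ. uninit(ℓ)}
- **Acquire.** {obs(O) ∗ [f]mutex(m,P)} acquire ℓ {obs(O+m) ∗ locked(m,P,f) ∗ P}, if m ≺ O.

**Inference rules:**

- **Frame.** From {A} c {B} infer {A ∗ F} c {B ∗ F}.
- **Exists.** From {A_j} c {B} for all j infer {⋁A_j} c {B}.
- **Conseq.** From A ⇛ A′, {A′} c {B′} and B′(v) ⇛ B(v) for all v, infer {A} c {B}.
- **Let.** From {A} c {C} and {C(v)} c′[v/x] {B} for all v, infer {A} let x := c in c′ {B}.
- **If.** From {A} c {b. b ? C : C′}, {C} c′ {B} and C′ ⇛ B(tt), infer {A} if c then c′ {B}.
- **Release.** From obs(O) ∗ A ⇛ P ∗ B infer

  {obs(O+m) ∗ locked(m,P,f) ∗ A} release ℓ {[f]mutex(m,P) ∗ B}.
- **Fork.** From {phase(τ1) ∗ obs(O′) ∗ A} c {obs(∅)} infer

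  {phase(τ) ∗ obs(O+O′) ∗ A} fork c {phase(τ0) ∗ obs(O)}.

### Loops in the basic logic

**Dec.** From {I(n)} c {b. b ? (∃n′<n. I(n′)) : B} for all n ∈ ℕ, infer {I(n)} while c {B}.

**Await.** Let S be a finite set of signals. Put

- J = ∃O. (m ≺ O) ∗ obs(O) ∗ I(O),
- W(s,O) = (s ≺ O) ∗ signal(s,False) ∗ R(s,O).

The premises, for all O with m ≺ O, all O′ and all s ∈ S, are

- {obs(O+m) ∗ P ∗ I(O)} c {b. ∃O′. obs(O′+m) ∗ (b ? P ∗ B(O′) : ∃s∈S. W(s,O′))},
- obs(O′) ∗ W(s,O′) ⇛ P ∗ J.

The conclusion is

{[f]mutex(m,P) ∗ J} with ℓ await c {[f]mutex(m,P) ∗ ∃O′. obs(O′) ∗ B(O′)}.

### Permissions and loops in the generalised logic

- **Weaken.** itperm(τ,δ) ⇛ itperm(τ,δ′) ∗ … ∗ itperm(τ,δ′), with finitely many copies and δ′ < δ.
- **Convert.** itperm(τ,δ) ⇛ wperm(τ,i,δ′), if δ′ < δ.
- **Specialise.** A view shift may replace the phase of a permission by any extension.
- **Wait.** X ⇛ X ∗ itperm(τ,δ), where X = phase(τ) ∗ obs(O) ∗ wperm(σ,i,δ) ∗ signal(s,False), with s = (i,L) ≺ O and σ ⊑ τ.
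- **Grow.** From {A} c {B} infer {A ∧ phase(τ)} c {B ∧ ∃τ′⊒τ. phase(τ′)}.
- **While.** Suppose that for all τ′ ⊒ τ,

  {phase(τ′) ∗ I(τ′)} c {b. ∃τ″. phase(τ″) ∗ (b ? (∃σ⊑τ″, δ. itperm(σ,δ) ∗ I(τ″)) : B(τ″))}.

  Infer {phase(τ) ∗ I(τ)} while c {∃τ″⊒τ. phase(τ″) ∗ B(τ″)}.

Derivations are defined inductively. They may branch infinitely, but they have no infinite branch.

## 3. Running the derivation

Fix a derivation as in the theorem and an execution of c.

### The invariant

Alongside the execution we maintain a logical heap H_θ for each thread θ, and a heap K_m for each initialised, unlocked mutex m. Let T be the sum of all these heaps. A *record* for a name is a heap of one of the following forms.

| Name | Record | Condition |
|---|---|---|
| ℓ | ℓ↦v | h(ℓ) = v |
| ℓ | uninit(ℓ) or mutex(m,P) | h(ℓ) = unlocked |
| ℓ | locked(m,P,f) + (1−f)·mutex(m,P) | h(ℓ) = locked |
| g | g↦v | |
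| i | uninit(i) or signal((i,L),b) | |

The invariant has three parts.

- **(I1)** The named part of T is a finite sum of records for distinct names. Its permission part is a finite sum of whole chunks.
- **(I2)** K_m exists exactly when the record of m's location is mutex(m,P). It then satisfies P and has no control chunks.
- **(I3)** The control part of H_θ is obs(O_θ) + phase(τ_θ), for some O_θ and τ_θ.

By (I1), every H ≤ T is consistent, and each named chunk in H is part of the record for its name.

### The procedure

A thread θ *calls* a derivation of {A} c {B} on a heap H under the following contract.

> At the call, θ's command is E[c], and H ≤ H_θ satisfies A. If the call returns, it returns a value v and a heap H′ ⊨ B(v). The command is then E[v], and H_θ has changed only by replacing H with H′.

Calls to view shifts have the same contract, with the command unchanged.

The first thread owns exactly the chunks listed in the theorem's precondition, so the invariant holds initially. It calls the given derivation on this heap.

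A thread runs until it reaches the instruction **step**, where it is suspended until the execution next schedules it. At that point its command is a redex inside an evaluation context, so the scheduled step must reduce that redex. The step and the bookkeeping attached to it count as one action.

A call is defined by the last rule of its derivation. We check the contract and the invariant with each case, by induction on the number of actions performed. Other threads never change H_θ or θ's command.

**1. Entail and the axiom for values.** Return H, with the value if there is one. Entail applies because H is consistent.

**2. Structural rules.** For a disjunction, call a premise whose precondition H satisfies. For a frame, split H, call the premise on the first part, and add back the second. For composition and Conseq, call the premises in order.

**3. Let and If.** Call the first premise, **step**, and call the premise selected by the result.

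**4. The other axioms.** For a command axiom, first **step**. Then subtract from H the chunks displayed on the left, add those displayed on the right, and return. New ghost names are chosen without a record. A new physical location is supplied by the step and has no record, since it was outside the domain of h.

Two axioms also move a lock invariant.

- MutInit moves the part of H that satisfies P, less any control chunks, into K_m.
- For Acquire, the step shows that ℓ was unlocked. Since H contains some of mutex(m,P), that chunk was the record. So K_m exists and satisfies P, and we move it into H.

In every case a record is created, left alone, or replaced by another record for the same name that agrees with the new h. A read returns v because ℓ↦v is the record of ℓ.

**5. Release.** Replace obs(O+m) by obs(O), frame off the locked conjunct, and call the premise. Then **step**. Move the part satisfying P, less any control chunks, into K_m. Replace locked(m,P,f) by f·mutex(m,P), which makes the record mutex(m,P), and return.

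**6. Fork.** Split off the part H_A of H that satisfies A. By (I3) it has no control chunks. Then **step**, and replace θ's control chunks by obs(O) + phase(τ0). The new thread receives H_A + obs(O′) + phase(τ1) and calls the premise on it. The call of θ returns without waiting for the new thread.

**7. Grow.** Call the premise. The untouched heap H_θ − H has no phase chunk, so the returned heap contains phase(τ_θ). Only Fork changes τ_θ, and it extends it. Hence τ ⊑ τ_θ.

**8. Loops.** Repeat the following *round*: **step** to unfold the loop, run the test as described below, and **step** to resolve the `if`. Return when the test yields False.

- **Dec.** Call the premise for the current n. If the result is True, continue with the smaller n′ it provides.
- **While.** Call the premise for τ′ = τ_θ, which extends τ. If the result is True, remove the chunk itperm(σ,δ) it provides. We say that θ *spends* this permission. By (I3), σ ⊑ τ_θ.
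- **Await.** Acquire as in case 4. Call the first premise, framing off the locked chunk. Release as in case 5, using the second premise as the view shift if c returned False, and no view shift otherwise. A **step** after each of these three operations reduces the enclosing `let`.

In each case the test leaves the loop invariant if it yields True, and the postcondition if it yields False. This completes the definition and its verification.

### Four facts

Say that θ *waits for s* when it applies Wait to s, or when the first premise of Await returns False with witness s. The following facts can be read off the cases above.

- **(F1)** A thread finishes only after its outermost call has returned. Then O_θ = ∅, by the postcondition and (I3).
- **(F2)** The record of an identifier only moves forward through uninit(i), signal(s,False), signal(s,True). Init puts s in a bag O_θ. A signal leaves a bag only by Set, or by Fork, which gives it to the new thread.
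- **(F3)** When θ waits for s, the record of s is signal(s,False), and s has lower level than every signal in O_θ.
- **(F4)** A thread's phase only grows. At any time, distinct threads have prefix-incomparable phases, since Fork replaces τ by τ0 and τ1.

## 4. Termination

**Lemma 1 (König).** *An infinite forest with finitely many roots and no infinite branch has a node with infinitely many children.*

*Proof.* Otherwise every node with infinitely many descendants has a child with infinitely many descendants. Starting at a suitable root gives an infinite branch. ∎

Say that a thread *spins* if one of its loop calls performs infinitely many rounds.

**Lemma 2.**

(a) *There is no infinite sequence of threads, each forked by the previous one.*

(b) *If infinitely many actions are performed, some thread spins. If θ performs infinitely many actions, θ spins.*

*Proof.* The calls form a tree, in which a new thread's outermost call is the child of the Fork call. A child always runs a premise of its parent, so the tree has no infinite branch. This gives (a).

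A call with finitely many children performs finitely many actions. A call with infinitely many children is a loop with infinitely many rounds. So (b) follows from Lemma 1, applied to the whole tree or to the subtree of θ's calls. ∎

Every round contains a **step**. By (b), only finitely many actions occur between consecutive steps, so the procedure follows the whole execution.

**Lemma 3.** *A thread θ that spins waits infinitely often for one signal.*

*Proof.* The loop's rule is not Dec, because n decreases in every round. If it is Await, every round waits for a member of the finite set S, and we are done. Otherwise it is While, and θ spends infinitely many permissions.

By (I1) we may regard the permissions in T as individual tokens, choosing arbitrarily among equal ones when a rule uses one. Convert and Specialise relabel a token. Weaken replaces a token by finitely many children. Wait creates a child of the wperm token it uses. The tokens thus form a forest with N roots and two properties:

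1. A child is born with lower degree than its parent was born with. For Wait this holds because every token is born an itperm, and Convert lowers the degree. So the forest has no infinite branch.
2. Phases are only ever extended, whether by relabelling or in passing from parent to child.

Apply Lemma 1 to the tokens spent by θ together with their ancestors. Some token has infinitely many children among these. It must be a wperm, so all these children are born in Waits for one signal s. Infinitely many of them are born after θ is created.

Let q be such a child, and let θ′ be the thread whose Wait creates it. Let π and π′ be the phases of θ and θ′ at that moment, so that q is born with phase π′. Later θ, in some phase ρ, spends q or a descendant of q. Then π′ ⊑ ρ by property 2, and π ⊑ ρ by (F4). So π and π′ are comparable, and (F4) gives θ′ = θ.

Hence θ itself waits infinitely often for s. ∎

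**Proof of the theorem.** Suppose the execution is fair and infinite. Then infinitely many actions are performed. By Lemmas 2(b) and 3, some signal is waited for infinitely often. Choose such a signal s of minimal level.

By (F2) and (F3), Set is never applied to s. By (F2) and Lemma 2(a), s therefore stays in the bag of a single thread θ from some time on. This thread never finishes, by (F1), so by fairness it takes infinitely many steps.

By Lemmas 2(b) and 3, θ waits infinitely often for some signal s′. In particular it does so while s ∈ O_θ. By (F3), s′ has lower level than s, contradicting the choice of s. ∎

## Appendix. Relation to the presentation in the thesis

**The rules.** The rules in §2 are restated rather than copied. My source for [1] displays its inference rules through macros whose definitions I did not have. I reconstructed them from its prose, proof outlines and soundness proofs, and from my recollection of [2, 3], taking the more permissive form when in doubt.

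One-step signal creation is NewId followed by Init. Bounded ghost loops are iterated compositions. The phase-aware consequence rule follows from Conseq and Grow. The single-signal await rule is a special case of Await. The two extensions used in the thesis's case studies, ghost cells and uninitialised signals, are included.

**Lock invariants.** The thesis excludes control chunks from the resources stored in a lock, in its definition of annotated resources and in the hypotheses of its lemmas. I enforce this by a condition on P. Any other side condition with this effect leaves the proof unchanged.

**Consistency.** Read literally, the thesis calls locked(m,P,½) + ½·mutex(m,P) inconsistent. But a thread that acquires with half of its mutex chunk owns exactly this heap. It must therefore be allowed, as it is in §2.

The thesis also requires consistent heaps to have integer amounts of control and permission chunks. Adding this requirement does not change Entail, because satisfaction depends only on the integer parts of those amounts. To see this, use induction on the assertion, where only ∗ needs an argument. Suppose x = x₁ + x₂ and ⌊y⌋ = ⌊x⌋. Then e = y − ⌊x₁⌋ − ⌊x₂⌋ lies in [0,2), so y splits as (⌊x₁⌋ + e/2) + (⌊x₂⌋ + e/2), with the same integer parts as x₁ and x₂.
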